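# Berkson regression is identified without side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Berkson model one observes $Z$ and $Y=g(Z+\eta)+\varepsilon$. Existing nonparametric methods and lack-of-fit tests need the law of $\eta$, validation data, or an instrument. We prove that, for broad classes of $g$, none of these is necessary. If $g$ is monotone, the law of $(Z,Y)$ determines $g$ and both error laws, up to location, unless $g$ is a linear function plus a periodic one. This exception is exact. No smoothness, densities or moments are required. The same result holds for continuous functions that are strictly monotone near each end of the line, and, in any dimension, for continuous functions with a well-separated minimum. For monotone regression we deduce a consistent minimum distance estimator and a consistent lack-of-fit test with both error laws unknown.

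## 1. Introduction and results

Consider the model
$$Y=g(X)+\varepsilon,\qquad X=Z+\eta,$$
where $Z\in\mathbb R^d$, $\eta\sim F$ and $\varepsilon\sim G$ are independent and only $(Z,Y)$ is observed. Koul and Song [9] constructed lack-of-fit tests for $g$ when $F$ is known. Their method uses $E(Y\mid Z=z)=Eg(z+\eta)$, a single convolution, from which $g$ and $F$ cannot be separated nonparametrically. But $F$ is the law of an unobserved error and is rarely known. The basic question is whether $g$ can be recovered, or a model for it checked, from $(Z,Y)$ alone.

### Previous results

- Berkson [2] observed that $\eta$ can be ignored when $g$ is known to be linear. Huwang and Huang [8] treat polynomial models, and Wang [17] treats parametric $g$ with parametric $F$.
- Nonparametric inference for $g$ with $F$ known is developed in [3, 10, 11].
- Geng and Koul [5] replace knowledge of $F$ in the testing problem by a validation sample in which $X$ is observed.
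- The strongest result we know with both $g$ and $F$ nonparametric is due to Schennach [14]. She proves identification given an instrument, that is, a second observed response $h(X)+\varepsilon'$. She assumes that $g$ and $h$ are one-to-one, that densities are bounded, and that certain characteristic functions have no zeros.
- If $\varepsilon=0$ and $g$ is strictly monotone, the model is a transformation model [7].

For *classical* errors, where $Z=X+\eta$ with $\eta$ independent of $X$, identification without side information was proved by Schennach and Hu [15], and under different conditions by Gassiat, Le Corff and Lehéricy [4]. Those theorems do not cover Berkson errors. Formally, the Berkson model corresponds to a classical model whose latent covariate follows Lebesgue measure, which has no characteristic function.

### The identification theorem

A *structure* is a triple $S=(g,F,G)$. Let $P^S_z$ be the law of $g(z+\eta)+\varepsilon$. Two structures are *equivalent*, written $S\sim\tilde S$, if $P_z^S=P_z^{\tilde S}$ for all $z$. Replacing $(g,\eta,\varepsilon)$ by $(g(\cdot+u)+v,\ \eta-u,\ \varepsilon-v)$ gives an equivalent structure, called a *shift* of $S$. Centering the errors removes this ambiguity.

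Call $g:\mathbb R\to\mathbb R$ *linear-periodic* if $g(x+p)-g(x)$ is constant for some $p>0$. Equivalently, $g(x)$ is $\beta x$ plus a periodic function. Monotone functions are taken right-continuous, and $\varphi_F$ denotes the characteristic function of $F$.

**Theorem 1.** *Let $S=(g,F,G)$ and $\tilde S=(\tilde g,\tilde F,\tilde G)$ be equivalent. Assume one of the following.*

**(A)** *$d=1$, $g$ and $\tilde g$ are monotone, and neither $\varphi_F$ nor $\varphi_G$ vanishes on an interval.*

**(B)** *$d=1$, $g$ and $\tilde g$ are continuous and are strictly monotone on each of $(-\infty,-a]$ and $[a,\infty)$ for some $a>0$, and $\varphi_F,\varphi_G$ have no real zeros.*

**(C)** *$d\ge1$, $g$ and $\tilde g$ are continuous, each has a well-separated minimum, and $\varphi_F$ has no real zeros. (A minimum at $x_0$ is well separated if $\inf_{|x-x_0|\ge r}g(x)>g(x_0)$ for all $r>0$.)*

*Then $\tilde g=g(\cdot+u)+v$ for some $u,v$. Moreover, $\tilde S$ is a shift of $S$ unless $d=1$ and $g$ is linear-periodic.*

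Nothing is assumed about the competing error laws $\tilde F,\tilde G$. Case (A) allows jumps, flat pieces and singular functions. Its errors may be normal, Laplace, Cauchy, uniform or lattice-valued. Case (B) allows arbitrary continuous behavior on a bounded interval. It contains every continuous function with finitely many strictly monotone pieces.

A continuous one-to-one function on $\mathbb R$ is monotone. So for scalar continuous $g$, and errors as in (A), the instrument in [14] is unnecessary unless $g$ is linear-periodic. Section 6 shows that identification fails for *every* linear-periodic $g$, for suitable errors.

**The design.** The map $z\mapsto P_z^S$ is weakly continuous in (B) and (C), and right-continuous in (A). Hence if $Z$ has full support, equivalence is the same as equality of the laws of $(Z,Y)$. Unbounded designs are generally needed even when $F$ is known [3]. However, if $F$ and $\tilde F$ each have a nondegenerate normal convolution factor, of any unknown covariance, then $P_z(B)$ is real-analytic in $z$ for every Borel set $B$. In that case it suffices that the support of $Z$ contain an open set.

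### Estimation and model checking

Let $d=1$. Let $\mathcal S$ be the set of all structures with $g$ monotone, centered errors, and $v(S):=E\eta^2+E\varepsilon^2<\infty$. Put $H_S(z,y)=P^S_z((-\infty,y])$, and let $\gamma$ be the standard normal law on $\mathbb R^2$. Given an i.i.d. sample, define
$$D_n(S)=\Big\|\frac1n\sum_{i=1}^n\mathbf 1\{Z_i\le z\}\big(\mathbf 1\{Y_i\le y\}-H_S(Z_i,y)\big)\Big\|_{L^2(\gamma)} .$$
This is an integrated version of Andrews' statistic [1]. With $\rho_n=\sqrt{\log n/n}$, let $S_n=(g_n,F_n,G_n)$ minimize $D_n(S)+\rho_nv(S)$ over $\mathcal S$ to within $\rho_n$.

Let the null model $\mathcal M$ be a class of monotone functions that is closed under convergence at continuity points. Examples are a monotone family $\{m_\theta\}$ that is continuous in $(\theta,x)$ with $\theta$ in a compact set, and the class of all nondecreasing convex functions. Put
$$T_n(C)=\sqrt n\,\inf\{D_n(S):S\in\mathcal S,\ g\in\mathcal M,\ v(S)\le C\},$$
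$$T_n=T_n(v(S_n)+1),\qquad c_\alpha=\tfrac12+\sqrt{\tfrac12\log(1/\alpha)} .$$

**Theorem 2.** *Suppose the law $Q$ of $Z$ is atomless with support $\mathbb R$. Let the true structure be $S_0=(g_0,F_0,G_0)\in\mathcal S$, where neither $\varphi_{F_0}$ nor $\varphi_{G_0}$ vanishes on an interval, and $g_0$ is either affine or not linear-periodic.*

1. *Almost surely, $g_n\to g_0$ at every continuity point of $g_0$. If $g_0$ is not affine, then also $F_n\to F_0$ and $G_n\to G_0$ weakly.*
2. *If $g_0\in\mathcal M$, then $\limsup_nP(T_n>c_\alpha)\le\alpha$. For any fixed $C\ge v(S_0)$, we have $P(T_n(C)>c_\alpha)\le\alpha$ for every $n$.*
3. *If $g_0\notin\mathcal M$, then $T_n\to\infty$ and $T_n(C)\to\infty$ almost surely.*

We make no claim about convergence rates or efficient computation. We also leave open the multivariate analogues of (A) and (B).

### Idea of the proof

The ratio $\varphi_F/\varphi_{\tilde F}$ can be arbitrarily irregular, so we avoid inverting it. We study instead the set of laws $\kappa$ for which $\tilde F$ is a convolution factor of $F*\kappa$. In case (A), a duality that exchanges the two errors shows that this set is invariant under a semigroup of monotone maps. Unless $g$ is linear-periodic, the semigroup contracts every bounded interval to a point. It follows that one Berkson error is a factor of the other, and a comparison of quantiles finishes the proof.

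The duality is a form of Siegmund duality [16]. The contraction step is inspired by arguments for groups acting on the circle [6]. Reduction to a convolution factor is also the strategy of [15]. The analytic arguments in Sections 4 and 5 adapt the cross-multiplication idea of [4].

## 2. Preliminaries

Distinct basic random variables in a formula are independent. We write $f_\#\kappa$ for the image of the law $\kappa$ under $f$, and $\Delta_Lf(x)=f(x+L)-f(x)$. For locally integrable $f$,
$$\int_0^{L'}\Delta_Lf(x+u)\,du=\int_0^{L}\Delta_{L'}f(x+u)\,du. \tag{1}$$
Call a law *regular* if its characteristic function vanishes on no interval. A regular law can be cancelled from a convolution identity between probability laws.

We use three standard results.

**(W) Wiener's theorem** [13, Ch. 9]. If $\varphi_F$ has no real zeros, $h$ is bounded and continuous, and $Eh(z+\eta)=0$ for all $z$, then $h=0$. (Convolve $F$ with a normal law to obtain an integrable kernel.)

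**(K) Krein's theorem** [12, Ch. 6]. An entire function that is a quotient of bounded holomorphic functions in each of the upper and lower half-planes has exponential type.

**(H) Helly selection.** Let $g_j$ be nondecreasing on $[-c_j,\infty)$ with $c_j\to\infty$, and let $F_j\to F$ and $G_j\to G$ weakly. Along a subsequence there is a right-continuous nondecreasing $g:\mathbb R\to[-\infty,\infty]$ such that $g_j(x_j)\to g(x)$ whenever $x_j\to x$ and $g$ is continuous at $x$. For all but countably many $z$, the point $z+\eta$ is almost surely a continuity point. For those $z$, we have $P_z^{(g_j,F_j,G_j)}\to P_z^{(g,F,G)}$ weakly on $[-\infty,\infty]$. The limit is right-continuous in $z$.

**Lemma 3.** *Let $S\sim\tilde S$, with $g,\tilde g$ continuous and $\varphi_F$ zero-free. If $\tilde F$ is a translate of $F$, then $\tilde S$ is a shift of $S$.*

*Proof.* Shift so that $\tilde F=F$. Applying (W) to $\varphi_G(t)e^{itg}-\varphi_{\tilde G}(t)e^{it\tilde g}$ gives $\tilde G=\delta_{g(x)-\tilde g(x)}*G$ for every $x$. So $g-\tilde g$ is constant, and the claim follows. ∎

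For $d=1$, call a pair of laws $(\lambda,\kappa)$ *linked* if
$$\tilde F*\lambda=F*\kappa .$$
Let $\mathcal K$ be the set of laws $\kappa$ that occur in linked pairs. It contains $\tilde F$ and is translation invariant. It is also weakly closed: if $\kappa_j\to\kappa$, then $\tilde F*\lambda_j$ is tight, so $\lambda_j$ is tight and has a convergent subsequence.

**Lemma 4.** *Let $\mathcal T$ be a semigroup of Borel maps of $\mathbb R$ containing the translations, and let $0<p\le\infty$. Suppose that for each $L\in(0,p)$, some element of $\mathcal T$ maps an interval of length greater than $L$ onto a set of diameter less than $L$. Then for every compact interval $I$ of length less than $p$ and every $\delta>0$, some $f\in\mathcal T$ satisfies $f(I)\subset[0,\delta]$.*

*If moreover $p=\infty$ and $f_\#\mathcal K\subset\mathcal K$ for all $f\in\mathcal T$, then $\delta_0\in\mathcal K$.*

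*Proof.* Let $L=\inf_{f\in\mathcal T}\operatorname{diam}f(I)$, so $L<p$. If $L>0$, choose $f_1$ and an interval $J$ with $\operatorname{diam}f_1(J)<L<|J|$. Some $f(I)$ fits inside $J$ after translation, and applying $f_1$ contradicts the definition of $L$. So $L=0$.

For the last claim, choose $f_j$ with $f_j([-j,j])\subset[0,1/j]$. Then $(f_j)_\#\tilde F\to\delta_0$. ∎

## 3. Proof of Theorem 1(A)

Comparing the limits of $P_z$ as $z\to\pm\infty$ shows that $g$ and $\tilde g$ are either both constant, or both nonconstant and monotone in the same direction. Constants are linear-periodic, so the first case is finished. Replacing $Y$ by $-Y$ if necessary, assume that both functions are nondecreasing and nonconstant.

### Step 1. Functions bounded on one side

Suppose $g$ or $\tilde g$ has a finite limit at one end of the line. Letting $z$ tend to that end shows that both limits are finite and that $\tilde G$ is a translate of $G$. Shift so that $\tilde G=G$, and cancel $G$. Then $g(z+\eta)$ and $\tilde g(z+\tilde\eta)$ have the same law for every $z$. In particular, $g$ and $\tilde g$ have the same infimum and supremum.

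For $y$ strictly between these, write $\{g\ge y\}=[w(y),\infty)$ and $\{\tilde g\ge y\}=[\tilde w(y),\infty)$. Then $\eta-w(y)$ and $\tilde\eta-\tilde w(y)$ have the same law. Hence $w-\tilde w$ is constant, and $\tilde S$ is a shift of $S$.

From now on, $g$ and $\tilde g$ belong to the class $\mathcal U$ of right-continuous nondecreasing functions that are unbounded above and below.

### Step 2. Duality

For $g\in\mathcal U$, put $g^*(y)=-\min\{x:g(x)+y\ge0\}$. Then
$$g(x)+y\ge0\iff x+g^*(y)\ge0. \tag{2}$$
Every set $\{g^*\ge-x\}=[-g(x),\infty)$ is a closed half-line, so $g^*\in\mathcal U$. By (2),
$$P\big(g(z+\eta)+\varepsilon\ge-y\big)=P\big(g^*(y+\varepsilon)+\eta\ge-z\big).$$
Therefore the dual structures $S^*=(g^*,G,F)$ and $\tilde S^*=(\tilde g^*,\tilde G,\tilde F)$ are equivalent. In them the two errors have exchanged roles.

**Lemma 5.** *Let $S\sim\tilde S$ with $g,\tilde g\in\mathcal U$, and let at least one of $F,\tilde F$ be regular. If $\tilde F*\lambda=F*\kappa$, then $G*g_\#\lambda=\tilde G*\tilde g_\#\kappa$.*

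*Proof.* Fix $y$. Let $\sigma$ and $\tilde\sigma$ be the laws of $g^*(y+\varepsilon)$ and $\tilde g^*(y+\tilde\varepsilon)$. Duality gives $F*\sigma=\tilde F*\tilde\sigma$. Hence
$$F*\lambda*\sigma=\tilde F*\lambda*\tilde\sigma=F*\kappa*\tilde\sigma,\qquad \tilde F*\lambda*\sigma=F*\kappa*\sigma=\tilde F*\kappa*\tilde\sigma .$$
Cancelling whichever law is regular gives $\lambda*\sigma=\kappa*\tilde\sigma$. Evaluate both sides on $[0,\infty)$ and use (2). The result says that $G*g_\#\lambda$ and $\tilde G*\tilde g_\#\kappa$ agree on $[-y,\infty)$. ∎

Let $\mathcal T$ be the semigroup generated by the translations and the maps $x\mapsto g^*(\tilde g(x)+v)$, $v\in\mathbb R$. We claim that
$$f_\#\mathcal K\subset\mathcal K\qquad\text{for all }f\in\mathcal T. \tag{3}$$
Let $(\lambda,\kappa)$ be linked, and put $\lambda_1=\delta_v*g_\#\lambda$ and $\kappa_1=\delta_v*\tilde g_\#\kappa$. Lemma 5 gives $G*\lambda_1=\tilde G*\kappa_1$. Applied to the ordered pair $(\tilde S^*,S^*)$, the same lemma then gives
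$$\tilde F*\tilde g^*_\#\lambda_1=F*g^*_\#\kappa_1 .$$
Thus $g^*_\#\kappa_1\in\mathcal K$, which proves (3). This argument needs only one of the two structures to have regular errors, so it remains valid if $S$ and $\tilde S$ are exchanged.

### Step 3. Contraction

Call $L>0$ *good* for the ordered pair $(g,\tilde g)$ if $\inf\Delta_L\tilde g<\sup\Delta_Lg$.

A good $L$ satisfies the hypothesis of Lemma 4. Indeed, choose $x,w$ with $\Delta_L\tilde g(x)<\Delta_Lg(w)$. Moving $w$ slightly to the right, we may assume that $g$ is continuous at $w+L$. Then $\Delta_{L''}\tilde g(x)<\Delta_{L'}g(w)$ for some $0<L'<L<L''$. So a translate of $\tilde g([x,x+L''])$ lies in $(-g(w+L'),-g(w))$. By (2), $g^*$ maps this interval into $[-w-L',-w]$, which has length $L'$.

We now show that one of the following holds.

**(i)** After exchanging $S$ and $\tilde S$ if necessary, every $L>0$ is good.

**(ii)** For some $\beta>0$, the functions $g(x)-\beta x$ and $\tilde g(x)-\beta x$ have a common period.

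If (i) fails, there are $L,L'>0$ and constants $c,c'$ such that, everywhere,
$$\Delta_Lg\le c\le\Delta_L\tilde g,\qquad\Delta_{L'}\tilde g\le c'\le\Delta_{L'}g .$$
Identity (1) for $g$ gives $Lc'\le L'c$, and for $\tilde g$ it gives $L'c\le Lc'$. So equality holds throughout. Hence $\Delta_Lg=\Delta_L\tilde g=c$ almost everywhere, and then everywhere by right-continuity. This is (ii).

In case (i), Lemma 4 shows that $\kappa=\delta_0$ belongs to $\mathcal K$.

In case (ii) we do not exchange the structures. If both periodic parts are constant, the conclusion of the theorem holds. Otherwise their common periods form a group $p\mathbb Z$ with $p>0$, because a right-continuous function with a dense set of periods is constant. For $0<L<p$, both $\Delta_Lg$ and $\Delta_L\tilde g$ have mean $\beta L$ over a period, and at least one is nonconstant. So every such $L$ is good.

By Lemma 4, for large $j$ there is $f_j\in\mathcal T$ with $f_j([1/j,p-1/j])\subset[0,1/j]$. By (2), $g^*(y+\beta p)=g^*(y)+p$, so every $f\in\mathcal T$ satisfies $f(x+p)=f(x)+p$. Consequently $f_j(x)\to p\lfloor x/p\rfloor$ for $x\notin p\mathbb Z$. Apply $f_j$ to a translate of $\tilde F$ that gives no mass to $p\mathbb Z$. In the limit we obtain $\kappa\in\mathcal K$ supported on $p\mathbb Z$.

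### Step 4. Conclusion

In both cases we have a linked pair $(\lambda,\kappa)$ such that, for $W\sim\kappa$, the variable $\tilde g(x+W)-\tilde g(x)$ does not depend on $x$. Let $V\sim\lambda$, and let $\mathcal L$ denote law. Lemma 5, applied to the pair translated by $x$, gives
$$G*\mathcal L\big(g(x+V)-\tilde g(x)\big)=\tilde G*\mathcal L\big(\tilde g(x+W)-\tilde g(x)\big). \tag{4}$$

Here $G$ is regular. If no exchange was made, this is a hypothesis. If one was made, then $W=0$, and (4) shows that $G$ is a factor of the regular law $\tilde G$. Cancelling $G$, we find that the law of $g(x+V)-\tilde g(x)$ does not depend on $x$.

For $0<\alpha<1$, let $q_\alpha=\max\{q:P(V\ge q)\ge\alpha\}$. By (2), the corresponding quantile of $g(x+V)$ is $g(x+q_\alpha)$. Hence
$$g(x+q_\alpha)-\tilde g(x)\quad\text{is constant in }x,\text{ for every }\alpha .$$
This proves the first assertion of the theorem.

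If $g$ is not linear-periodic, we are in case (i), and all the $q_\alpha$ equal one number $q$. Then $\lambda=\delta_q$, so $F=\tilde F*\delta_q$. Writing $\tilde g=g(\cdot+q)-c$, we obtain $\tilde G=G*\delta_c$ from (4). So $\tilde S$ is a shift of $S$. ∎

## 4. Proof of Theorem 1(B)

By Lemma 3 we may assume that
$$\tilde F\text{ is not a translate of }F. \tag{5}$$
We show that $g$ and $\tilde g$ are then monotone, so that (A) applies.

### Step 1. $\tilde G$ is not a translate of $G$

Otherwise, after shifting and cancelling $G$, the variables $g(z+\eta)$ and $\tilde g(z+\tilde\eta)$ have the same law for every $z$. Then $g$ and $\tilde g$ have a common limit $\ell\in[-\infty,\infty]$ at $+\infty$. The functions $u=|\arctan g-\arctan\ell|$ and $\tilde u=|\arctan\tilde g-\arctan\ell|$ decrease strictly to $0$ on $[a,\infty)$.

For large $w$, choose $\tilde w\ge a$ with $\tilde u(\tilde w)=u(w)$. The events $\{u(w+x+\eta)\le u(w)\}$ and $\{\tilde u(w+x+\tilde\eta)\le\tilde u(\tilde w)\}$ have equal probability. So for fixed $x$, as $w\to\infty$,
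$$P(x+\eta\ge0)=P(x+\tilde\eta+w-\tilde w\ge0)+o(1).$$
Thus translates of $\tilde F$ converge weakly to $F$. By tightness the translations are bounded, which contradicts (5).

A finite limit of $g$ or $\tilde g$ at either end would make $\tilde G$ a translate of $G$. So at each end, $g$ and $\tilde g$ have the same infinite limit. Replacing $Y$ by $-Y$ if necessary, assume that $g(+\infty)=+\infty$.

### Step 2. A relation between the errors

The structures $(g(j+\cdot)-g(j),F,G)$ and $(\tilde g(j+\cdot)-g(j),\tilde F,\tilde G)$ are equivalent. By (H), along a subsequence $j\to\infty$ they converge to equivalent structures with nondecreasing, possibly infinite, functions $g_\infty$ and $\tilde g_\infty$. We have $g_\infty\le0$ on $(-\infty,0)$ and $g_\infty\ge0$ on $(0,\infty)$.

Suppose $g_\infty$ takes the value $+\infty$. It does so on a half-line with a finite endpoint $w$. Comparing the masses at $+\infty$, we get $P(z+\eta>w)=P(z+\tilde\eta>\tilde w)$ for some finite $\tilde w$ and almost all $z$. This contradicts (5). The value $-\infty$ is excluded in the same way. So $g_\infty$ is finite, and therefore so is $\tilde g_\infty$.

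By (A) and (5), $g_\infty(x)=\beta x+r(x)$, with $\beta\ge0$ and $r$ bounded and periodic. After a shift, $\tilde g_\infty=g_\infty$. Let $U$ be uniform on a period of $r$. Then
$$g_\infty(U+\eta)+\varepsilon-\beta U=\beta\eta+\varepsilon+r(U+\eta).$$
The last term is independent of $(\eta,\varepsilon)$ and has the law of $r(U)$, which is regular because it has bounded support. The same holds for the second structure. Cancelling this law and undoing the shift gives, for some real $c$,
$$\varphi_F(\beta t)\varphi_G(t)=e^{ict}\varphi_{\tilde F}(\beta t)\varphi_{\tilde G}(t). \tag{6}$$

By Step 1, $\beta\neq0$. In particular all four characteristic functions are zero-free, and our assumptions are now symmetric in $S$ and $\tilde S$. Divide $Y$ by $\beta$ and shift $\tilde S$, so that $\beta=1$ and $c=0$. Put $M=\varphi_F/\varphi_{\tilde F}=\varphi_{\tilde G}/\varphi_G$. Equivalence now reads
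$$Ee^{itg(z+\eta)}=M(t)\,Ee^{it\tilde g(z+\tilde\eta)}\qquad(z,t\in\mathbb R). \tag{7}$$

### Step 3. An analytic criterion

Let $\Pi$ be the closed upper or lower half-plane. Say that $M$ *extends to* $\Pi$ if it has a continuous zero-free extension to $\Pi$ that, in the interior, is holomorphic and is a quotient of bounded holomorphic functions.

*$M$ cannot extend to both half-planes.* If it did, it would be entire by Morera's theorem, and of exponential type by (K). Being zero-free with $M(0)=1$, it would equal $e^{bt}$. Since $M(-t)=\overline{M(t)}$ for real $t$, the constant $b$ would be imaginary, contradicting (5).

**Lemma 6.** *Let $k_t(x)$ and $\tilde k_t(x)$ be bounded and continuous on $\Pi\times\mathbb R$, and holomorphic in $t$ in the interior of $\Pi$. Suppose that for each $t\in\Pi$, neither $k_t$ nor $\tilde k_t$ is identically zero. If $Ek_t(z+\eta)=M(t)E\tilde k_t(z+\tilde\eta)$ for all real $z,t$, then $M$ extends to $\Pi$.*

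*Proof.* Put $\psi_z(t)=Ek_t(z+\eta)$ and $\tilde\psi_z(t)=E\tilde k_t(z+\tilde\eta)$. These functions are bounded and continuous on $\Pi$, and holomorphic inside. The identity $\psi_z\tilde\psi_{z'}=\psi_{z'}\tilde\psi_z$ holds on $\mathbb R$, hence on $\Pi$ by Schwarz reflection.

By (W), for each $t\in\Pi$, neither $z\mapsto\psi_z(t)$ nor $z\mapsto\tilde\psi_z(t)$ vanishes identically. So these two functions of $z$ are proportional, with a finite nonzero ratio. This ratio equals $\psi_z(t)/\tilde\psi_z(t)$ wherever the denominator is nonzero, and it is the required extension. ∎

Suppose now that $g(-\infty)=+\infty$. Then $g$ and $\tilde g$ have a common lower bound $y_0$. By (7) and Lemma 6, with $k_t=e^{it(g-y_0)}$ and $\tilde k_t=e^{it(\tilde g-y_0)}$, the function $M$ extends to the upper half-plane.

The argument for (6), applied at $-\infty$, gives $M(\beta't)=e^{ic't}M(t)$ for some $\beta'<0$ and real $c'$. So $M$ also extends to the lower half-plane, which is impossible. Hence $g(-\infty)=\tilde g(-\infty)=-\infty$.

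### Step 4. The functions $g(x)-x$ and $\tilde g(x)-x$ are periodic near each end

By symmetry, and by the reflection $(x,y)\mapsto(-x,-y)$, it suffices to treat $\tilde g$ at $+\infty$. Suppose that $\tilde g(x)-x$ is periodic on no right half-line. Let $A$ be an upper bound for $g$ and $\tilde g$ on $(-\infty,a]$.

Call a pair of bounded continuous functions $(h,\tilde h)$ *matched* if $Eh(z+\eta)=E\tilde h(z+\tilde\eta)$ for all $z$. If $(h,\tilde h)$ is matched and $(\lambda,\kappa)$ is linked, then
$$\int h\,d\lambda=\int\tilde h\,d\kappa. \tag{8}$$
Indeed, the function $e(z)=\int h(z+x)\lambda(dx)-\int\tilde h(z+x)\kappa(dx)$ satisfies $Ee(z+\eta)=0$ for all $z$, so it vanishes by (W).

Apply (8) to the pair $(e^{itg},M(t)e^{it\tilde g})$, which is matched by (7). This shows that
$$(\lambda,\kappa)\text{ linked}\implies(g_\#\lambda,\tilde g_\#\kappa)\text{ linked}. \tag{9}$$
Applying (9) to $(\delta_z*F,\delta_z*\tilde F)$, and then using (8), gives
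$$(h,\tilde h)\text{ matched}\implies(h\circ g,\tilde h\circ\tilde g)\text{ matched}. \tag{10}$$

At least one of the following holds.

**(a)** For each $L>0$ there are arbitrarily large $x$ with $\Delta_L\tilde g(x)<L$.

**(b)** For each $L>0$ there are arbitrarily large $x$ with $\Delta_L\tilde g(x)>L$.

Otherwise, for some $L,L'$, we would have $\Delta_L\tilde g\ge L$ and $\Delta_{L'}\tilde g\le L'$ on a right half-line. Then (1) would force $\Delta_L\tilde g=L$ there, contrary to our supposition.

*Case (a).* By (9), $\mathcal K$ is invariant under the semigroup generated by $\tilde g$ and the translations. Since $\tilde g$ is continuous and increasing on $[a,\infty)$, Lemma 4 applies with $p=\infty$. Thus $\delta_0\in\mathcal K$, that is, $F=\tilde F*\lambda$ for some law $\lambda$.

*Case (b).* We show that $\tilde F=F*\lambda$ for some law $\lambda$. Fix $\delta\in(0,1)$. Call $L>0$ *admissible* if there are a matched pair with values in $[0,1]$ and a point $s$ such that

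- $\max(h,\delta)$ is nondecreasing;
- $\tilde h\le\delta/4$ on $(-\infty,s]$ and $\tilde h\ge1-\delta$ on $[s+L,\infty)$.

By translating the pair, we can place $s$ anywhere. Any length larger than an admissible one is admissible. Large $L$ are admissible: with $\xi$ standard normal, take $h(x)=P(x+\tilde\eta+\xi>0)$ and $\tilde h(x)=P(x+\eta+\xi>0)$.

Choose $R>0$ with $P(\eta\ge-R)\ge1/2$ and $P(\tilde\eta>R)\le\delta/4$. Every pair as above satisfies
$$h\le\delta\quad\text{on }(-\infty,s-2R]. \tag{11}$$
Otherwise $h>\delta$ on $[s-2R,\infty)$, and then $Eh(s-R+\eta)>\delta/2\ge E\tilde h(s-R+\tilde\eta)$.

Suppose the infimum $L_0$ of the admissible lengths is positive. By (b) and continuity, there are $x\ge a$ and $0<L'<L_0$ with
$$\tilde g(x)\ge A+2R,\qquad L:=\Delta_{L'}\tilde g(x)>L_0 .$$
Take a pair for $L$ with $s=\tilde g(x)$. By (11), $h\circ g\le\delta$ on $(-\infty,a]$, so $\max(h\circ g,\delta)$ is nondecreasing. Also $\tilde g\le s$ on $(-\infty,x]$ and $\tilde g\ge s+L$ on $[x+L',\infty)$. By (10), $L'$ is admissible, a contradiction. So $L_0=0$.

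Now take pairs $(h_j,\tilde h_j)$ for $\delta=L=1/j$ and $s=0$. Then $\tilde h_j\to\mathbf 1_{(0,\infty)}$ pointwise. By Helly's theorem, a subsequence of $h_j$ converges pointwise to a nondecreasing $h$. Hence $Eh(z+\eta)=P(z+\tilde\eta>0)$ for all $z$. It follows that $h$ has limits $0$ and $1$, so $h(x)=P(x+V>0)$ off a countable set for some random variable $V$. Therefore $\tilde\eta$ has the law of $\eta+V$, as claimed.

*Conclusion in both cases.* One of $F,\tilde F$ is a factor of the other. The remaining argument is symmetric, so suppose $F=\tilde F*\lambda$, and let $V\sim\lambda$. By (5), $V$ is nondegenerate. Applying (9) to $(\delta_x*\lambda,\delta_x)$ shows that $g(x+V)$ has the law of $\tilde g(x)+V$.

Whenever $g(w)>A$, we have $\{g\ge g(w)\}=[w,\infty)$. So for two distinct quantiles $q,q'$ of $V$, defined as in Section 3, and all large $x$,
$$g(x+q)-q=\tilde g(x)=g(x+q')-q' .$$
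Thus both $g(x)-x$ and $\tilde g(x)-x$ are periodic on a right half-line. This contradiction completes Step 4.

### Step 5. Conclusion

Let $g_\pm$ and $\tilde g_\pm$ be the functions of the form $x$ plus a periodic function that agree with $g$ and $\tilde g$ near $\pm\infty$. They are continuous and increasing. For fixed $t$,
$$e^{-itz}\big(Ee^{itg_\pm(z+\eta)}-M(t)Ee^{it\tilde g_\pm(z+\tilde\eta)}\big)$$
is a difference of two continuous periodic functions of $z$. By (7), it tends to $0$ as $z\to\pm\infty$. Being almost periodic, it vanishes identically. So (7) also holds for $(g_+,\tilde g_+)$ and for $(g_-,\tilde g_-)$.

By Lemma 3, $g=g_+$ if and only if $\tilde g=\tilde g_+$, and likewise for the minus sign. If any of these equalities holds, then $g$ and $\tilde g$ are monotone and we are done.

Suppose none holds. Choose a right half-line outside which $g=g_-$ and $\tilde g=\tilde g_-$, and a lower bound $y_0$ for these four functions on that half-line. Put
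$$k_t(x)=\int_{g_-(x)}^{g(x)}e^{it(y-y_0)}\,dy,$$
and define $\tilde k_t$ similarly. We check the hypotheses of Lemma 6 for the upper half-plane.

- Since $g-g_-$ is bounded, $k_t(x)$ is bounded for $\operatorname{Im}t\ge0$.
- Since $g-g_-$ is continuous and takes both zero and nonzero values, it takes arbitrarily small nonzero values. So no $k_t$ vanishes identically.
- The same two statements hold for $\tilde k_t$.
- Subtracting the two versions of (7) gives the required identity for real $t\ne0$. Continuity gives it at $t=0$.

So $M$ extends to the upper half-plane. Using $g_+,\tilde g_+$ and an upper bound on a left half-line, it also extends to the lower half-plane. This contradicts Step 3. ∎

## 5. Proof of Theorem 1(C)

Shift both structures so that each function attains its minimum value $0$ at the origin. For $\operatorname{Im}t\ge0$, put $\psi_z(t)=Ee^{itg(z+\eta)}$ and $\tilde\psi_z(t)=Ee^{it\tilde g(z+\tilde\eta)}$.

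Both $\varphi_G$ and $\varphi_{\tilde G}$ are nonzero near $0$. So equivalence gives $\psi_z\tilde\psi_0=\psi_0\tilde\psi_z$ on a real interval, and hence on the upper half-plane. Taking $t=i\tau$ with $\tau>0$, we obtain constants $c_\tau>0$ such that
$$Ee^{-\tau g(z+\eta)}=c_\tau\,Ee^{-\tau\tilde g(z+\tilde\eta)}\qquad\text{for all }z. \tag{12}$$

Let $A_\tau=\int_{|x|\le1}e^{-\tau g(x)}dx$, and define $\tilde A_\tau$ similarly. Since $g$ is continuous and its minimum is well separated, $e^{-\tau g}/A_\tau\to0$ uniformly outside each neighborhood of $0$ as $\tau\to\infty$.

For $f\in C_c(\mathbb R^d)$, the function $x\mapsto Ef(\eta-x)$ is continuous and integrable. Therefore
$$\frac1{A_\tau}\int f(-z)\,Ee^{-\tau g(z+\eta)}dz=\frac1{A_\tau}\int e^{-\tau g(x)}\,Ef(\eta-x)\,dx\longrightarrow Ef(\eta).$$
The same holds for $\tilde S$. Choosing one $f$ with $Ef(\eta)>0$ and $Ef(\tilde\eta)>0$, we see from (12) that $c_\tau\tilde A_\tau/A_\tau$ has a limit $c\in(0,\infty)$. Then $Ef(\eta)=cEf(\tilde\eta)$ for every $f$, so $F=\tilde F$. Lemma 3 finishes the proof. ∎

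## 6. Sharpness

Let $\xi$ and $\zeta$ be standard normal.

**Every linear-periodic function is exceptional.** Suppose $g(x+p)=g(x)+c$, and let $B$ be Bernoulli with mean $1/3$. With $\tilde g(x)=g(x-p/3)+c/3$,
$$g\big(z+\xi+p(B-\tfrac13)\big)+\zeta=\tilde g(z+\xi)+\zeta+c(B-\tfrac13).$$
All four errors are centered and have zero-free characteristic functions, but the two Berkson errors have different variances. If $g$ is not affine and $p$ is minimal, then also $\tilde g\ne g$.

**Regularity cannot be dropped from (A).** Let $\varphi_F(t)=\varphi_G(t)=(1-|t|)_+$, and let $g(x)=x+r(x)$ with $r$ smooth and $1$-periodic. Expand $e^{itr}$ in a Fourier series. Only the constant term contributes to the characteristic function of $P_z$, which is
$$e^{itz}\varphi_F(t)\varphi_G(t)\int_0^1e^{itr(x)}dx .$$
So $r(x)=\sin(2\pi x)/20$ and $r(x)=\sin(4\pi x)/20$ give equivalent structures. Their regression functions are increasing and are not translates of each other.

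**Some condition on the shape is necessary.** Let $b\not\equiv0$ be smooth and supported in $(0,1)$. Let $W$ and $\tilde W$ be uniform on $J=\{0,1,3\}$ and $\tilde J=\{0,2,3\}$. Put
$$g=\sum_{j\in J}b(\cdot-j),\quad\eta=\xi-\tilde W,\qquad\tilde g=\sum_{j\in\tilde J}b(\cdot-j),\quad\tilde\eta=\xi-W,$$
and let both response errors be standard normal. For bounded $h$ with $h(0)=0$, both $Eh(g(z+\eta))$ and $Eh(\tilde g(z+\tilde\eta))$ equal
$$\frac13\sum_{j\in J}\sum_{k\in\tilde J}Eh\big(b(z+\xi-j-k)\big).$$
So the structures are equivalent, although $\tilde g$ is not a translate of $g$. All characteristic functions are zero-free, because $1+\omega+\omega^3$ and $1+\omega^2+\omega^3$ have no zeros on the unit circle. Thus "strictly" cannot be removed from (B), nor uniqueness of the minimum from (C).

## 7. Proof of Theorem 2

Probabilities are outer probabilities where measurability is in question.

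**Concentration.** Conditionally on the $Z_i$, we have $ED_n(S_0)^2\le1/(4n)$, and changing one $Y_i$ changes $D_n(S_0)$ by at most $1/n$. The bounded differences inequality gives
$$P\big(\sqrt n\,D_n(S_0)>\tfrac12+r\big)\le e^{-2r^2}. \tag{13}$$
By Borel–Cantelli, $D_n(S_0)=O(\rho_n)$ almost surely. Comparing $S_n$ with $S_0$ in the definition of the estimator shows that, almost surely, $v(S_n)$ is bounded and $D_n(S_n)\to0$.

Define
$$D(S)=\Big\|\int_{(-\infty,z]}\big(H_{S_0}(u,y)-H_S(u,y)\big)\,Q(du)\Big\|_{L^2(\gamma)} .$$
Since $H_S(\cdot,y)$ is monotone with values in $[0,1]$, the function $\mathbf 1\{\cdot\le z\}H_S(\cdot,y)$ is an average of indicators of intervals. Let $\epsilon_n$ be the Kolmogorov distance between $Q$ and the empirical law of the $Z_i$. Then, almost surely,
$$\sup_{S\in\mathcal S}|D_n(S)-D(S)|\le D_n(S_0)+4\epsilon_n\longrightarrow0. \tag{14}$$
In particular $D(S_n)\to0$ almost surely.

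**Claim.** *Every sequence $S^j\in\mathcal S$ with $v(S^j)\le C$ and $D(S^j)\to0$ has a subsequence converging, in the sense of (H), to some $S=(g_0,F,G)\in\mathcal S$ with $S\sim S_0$ and $v(S)\le C$. If $g_0$ is not affine, then $S=S_0$.*

To prove this, pass to a subsequence on which the functions are monotone in the same direction and the error laws converge. The variance bound ensures that the limiting errors are centered and obey the same bound. By (H), we obtain a limit $S=(g,F,G)$, with $g$ possibly infinite.

Since $Q$ is atomless, bounded convergence gives $D(S)=0$. Thus $P_z^S=P_z^{S_0}$ for $Q$-almost all $z$, and then for all $z$ by full support and right-continuity. This forces $g$ to be finite.

If $g_0$ is not linear-periodic, Theorem 1(A) and centering give $S=S_0$. If $g_0$ is affine, the theorem shows that $g-g_0$ is constant, and comparing the means of $P_z$ gives $g=g_0$. The claim is proved.

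**Part 1** follows by applying the claim to subsequences of $S_n$.

**Part 2.** If $C\ge v(S_0)$, then $T_n(C)\le\sqrt nD_n(S_0)$, and (13) gives the finite-sample bound.

For the data-driven test, let $v_*=\inf\{v(S):S\in\mathcal S,\ S\sim S_0\}$. Choose $S_*\sim S_0$ in $\mathcal S$ with $v(S_*)\le v_*+\frac12$. By the claim, its regression function is $g_0\in\mathcal M$. The claim also gives $\delta>0$ such that $D(S)<\delta$ implies $v(S)>v_*-\frac12$.

So whenever $D(S_n)<\delta$, we have $v(S_*)\le v(S_n)+1$, and hence
$$T_n\le\sqrt n\,D_n(S_*)=\sqrt n\,D_n(S_0).$$
Since $P(D(S_n)\ge\delta)\to0$, the result follows from (13).

**Part 3.** If $g_0\notin\mathcal M$, the claim and the closedness of $\mathcal M$ give, for each finite $C$,
$$\inf\{D(S):S\in\mathcal S,\ g\in\mathcal M,\ v(S)\le C\}>0 .$$
By (14), $T_n(C)\to\infty$ almost surely, simultaneously for all $C$. Since $v(S_n)$ is almost surely bounded, $T_n\to\infty$ as well. ∎
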